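# Deformations of infinite-dimensional Frobenius manifolds: uniqueness of the 2D Toda Poisson pencil

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, to all orders, the dispersive deformations of the Poisson pencil of the infinite-dimensional Frobenius manifold $M_0$ of Carlet, Dubrovin and Mertens, in the class where each coefficient involves finitely many dependent variables. Up to a Miura transformation, every nontrivial deformation is the bi-Hamiltonian structure of the 2D Toda lattice for some lattice spacing. Thus the central invariants, which are arbitrary functions in finite dimension, reduce to a single constant. This constant is already an invariant of the first Poisson bracket.

## Introduction

A semisimple Frobenius manifold of dimension $n$ carries a pencil of Poisson brackets of hydrodynamic type on its loop space. The programme of [DZ01] builds integrable hierarchies from the dispersive deformations of this pencil, and in finite dimension these deformations are understood. Each bracket taken alone is rigid [Ge02, DMS05, DZ01]. The deformations of the pencil are classified by $n$ functions of one variable, the central invariants [LZ05, DLZ06], and all such functions occur [CPS18].

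Carlet, Dubrovin and Mertens [CDM11] attached an infinite-dimensional semisimple Frobenius manifold $M_0$ to the dispersionless 2D Toda hierarchy. They proposed to use such manifolds to classify the dispersive deformations of $2+1$ systems along the lines of [DLZ06]. Carlet and Mertens [CM15] then found the principal hierarchy of $M_0$ and asked for its dispersive counterpart. In the scheme of [DZ01] a dispersive theory begins with the choice of a deformed pencil. As far as we know, the possible choices have not been determined for any infinite-dimensional Frobenius manifold.

We determine them for $M_0$. Its canonical coordinates are labelled by the points of a curve, so one might expect the answer to depend on a function of two variables. It depends on one constant. Neither a tau structure nor Virasoro symmetry is needed to single out the 2D Toda lattice.

Here are the precise statements. Consider the Lax symbols and the bracket
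$$\lambda=z+\sum_{k\le0}u_kz^k,\qquad \bar\lambda=e^uz^{-1}+v+\sum_{k\ge1}\bar u_kz^k,\qquad \{f,g\}=zf'g_x-zg'f_x ,$$
where $'=\partial_z$. The subscripts $+$, $-$, $\le0$, $>0$ denote projections on powers of $z$, with $+$ meaning $\ge0$, and $(\ )_0$ is the constant term. A pair $(\omega,\bar\omega)$ represents the 1-form $\int(\omega\,\delta\lambda+\bar\omega\,\delta\bar\lambda)_0\,dx$. Put $\chi=\{\lambda,\omega\}+\{\bar\lambda,\bar\omega\}$ and $\Sigma=\lambda\omega+\bar\lambda\bar\omega$. The pencil of $M_0$ is [CDM11, CM15]
$$\begin{aligned}
P_1(\omega,\bar\omega)&=\big(-\{\lambda,(\omega-\bar\omega)_-\}+\chi_{\le0},\ \ \{\bar\lambda,(\omega-\bar\omega)_+\}+\chi_{>0}\big),\\
P_2(\omega,\bar\omega)&=\big(\{\lambda,\Sigma_-\}-\lambda\chi_{\le0}+z\lambda'\chi_0,\ \ -\{\bar\lambda,\Sigma_+\}+\bar\lambda\chi_{>0}+z\bar\lambda'\chi_0\big).
\end{aligned}\tag{1}$$

A *deformation* is a compatible pair of Poisson brackets $P_a+\sum_{d\ge1}\epsilon^dP_{a,d}$, $a=1,2$, where $P_{a,d}$ has degree $d+1$ in the $x$-derivatives. Each matrix entry of each $P_{a,d}$ must involve only finitely many dependent variables, but no uniform bound is imposed. The same convention applies to flows and to Miura transformations.

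One deformation is known: the bi-Hamiltonian structure $(P_1^\epsilon,P_2^\epsilon)$ of the 2D Toda lattice with spacing $\epsilon$ [C05].

**Theorem A.** *Every deformation of $(P_1,P_2)$ is Miura equivalent to $(P_1^{\hbar\epsilon},P_2^{\hbar\epsilon})$ for some $\hbar\in\mathbb C$. The number $\hbar^2$ is a complete invariant of the deformation. It is determined by the Miura class of the first bracket alone.*

The last assertion shows that the Darboux theorem of [Ge02] fails in this class.

The proof passes through a statement that involves no Poisson structure. Put $A_n=\frac1n(\lambda^n)_+$ and $A_{-n}=-\frac1n(\bar\lambda^n)_-$ for $n\geq1$, and $A_0=\log z$. The dispersionless 2D Toda hierarchy [TT95] consists of the commuting flows
$$X_n\lambda=\{A_n,\lambda\},\qquad X_n\bar\lambda=\{A_n,\bar\lambda\},\qquad n\in\mathbb Z .$$
Here $X_0=\partial_x$, and $X_{\pm1}$ give the dispersionless 2D Toda equation.

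**Theorem B.** *Let $S\subset\mathbb Z\setminus\{0\}$ contain $-1,1,2$. Every commuting deformation of the flows $X_n$, $n\in S$, is Miura equivalent to the corresponding flows of the 2D Toda hierarchy of [UT84], with lattice spacing $\hbar\epsilon$ for some $\hbar\in\mathbb C$. It extends uniquely to a deformation of all the $X_n$.*

The closest earlier work is by Ferapontov, Moro, Novikov and Stoilov [FM09, FMN09, FNS12]. They classify low-order dispersive terms of $2+1$ equations by requiring that hydrodynamic reductions persist. In particular, [FNS12] treats the dispersionless Toda equation at order $\epsilon^2$ with a fixed Poisson bracket, and observes that deformations are far more constrained than in $1+1$ dimensions. Rossi [R26] has shown that the first two flows of the lattice are determined by their linear terms once the exact dispersive Toda equation is given. Our Lemma 2(a) is a dispersionless form of his key lemma.

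The deformed first bracket comes from the Moyal deformation of the Poisson Lie algebra, whose nontriviality as a Lie algebra deformation is due to Vey [V75]. We use the Gelfand–Dickey symbolic method as in [SW98, MN02], and the analysis of resonances of Zakharov and Schulman [ZS80].

Section 1 bounds the space of infinitesimal deformations of the flows. Section 2 shows that an infinitesimal deformation of the pencil induces one of the flows and is determined by it. Both theorems follow.

## 1. Deformations of the dispersionless 2D Toda hierarchy

### 1.1. Algebraic setting

We use the $w$-coordinates of [CM15], namely $u$, $v$ and the coefficients of $w=\lambda+\bar\lambda=\sum w_nz^n$. We denote them collectively by $y^i$.

Choose a nonempty convex open set of functions $w(z)$ holomorphic near the unit circle, and one in the $(u,v)$-plane. Let $\mathcal U$ be their product. It may be a small neighbourhood of a point of $M_0$, or the whole space. Let $\mathcal O$ be the ring of holomorphic functions on $\mathcal U$ that depend on finitely many $y^i$, and let $\Omega=\bigoplus\mathcal O\,dy^i$. The ring $\mathcal O$ is a domain, and the Poincaré lemma holds in $\Lambda^\bullet\Omega$. A tangent vector is an arbitrary sequence of components.

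Grade $\mathcal A=\mathcal O[\partial_x^sy^i:s\ge1]$ by $\deg\partial_x=1$. We use the following objects.

- A *vector field* is any family $Y^i\in\mathcal A$. It acts on $\mathcal A$ as a derivation commuting with $\partial_x$.
- A *functional* is an element of $\mathcal A/\partial_x\mathcal A$. Occasionally we multiply densities by functions of $x$.
- A *bivector* is any skew-adjoint matrix of differential operators with coefficients in $\mathcal A$.
- A *Miura transformation* is $\exp\sum_{d\ge1}\epsilon^dZ_d$, where $Z_d$ is a vector field of degree $d$.

The differential of a functional has finitely many components, so the usual variational calculus involves only finite sums.

Let $\tau^2=0$ and $d\ge1$, and fix $S$ as in Theorem B. A *$d$-cocycle of the flows* is a family $(Y_n)_{n\in S}$ of vector fields of degree $d+1$ such that the $X_n+\tau Y_n$ commute. It is a *coboundary* if $Y_n=[X_n,Z]$ for some $Z$ of degree $d$.

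### 1.2. The dispersionless flows

Let $R=\mathcal O[z,z^{-1}]$ and $f_n=zA_n'$, so that
$$f_{-1}=e^u/z,\qquad f_0=1,\qquad f_1=z,\qquad f_2=z^2+u_0z .$$
Put $h_0=u$, and $h_n=\frac1n(\lambda^n)_0$, $h_{-n}=\frac1n(\bar\lambda^n)_0$ for $n\ge1$. By triangularity the $f_n$ form a basis of $R$, and the $dh_n$ form a basis of $\Omega$.

For $p\in\mathbb C^\times$ define a tangent vector $r(p)$, with associated derivation $D_p$ of $\mathcal O$, by
$$D_p\lambda=\frac{pz\lambda'}{z-p},\qquad D_p\bar\lambda=\frac{pz\bar\lambda'}{z-p}.$$
The two fractions are expanded at $z=\infty$ and at $z=0$ respectively. These are the Löwner vector fields familiar from hydrodynamic reductions [GT99]. For $\theta\in\Omega$ define $\hat\theta\in R$ by $\hat\theta(p)=\theta(r(p))$. Square brackets after a function denote divided differences.

**Lemma 1.** *We have $\widehat{dh_n}=f_n$, so $\theta\mapsto\hat\theta$ is an isomorphism $\Omega\to R$. Moreover*
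$$D_qA_n(z)=q\,f_n[q,z],\qquad D_qf_n(z)=qz\,f_n[q,z,z].\tag{2}$$
*If $\mathsf m(f)$ denotes the transpose of multiplication by $f\in R$, then $X_n=\mathsf m(f_n)\,y_x$.*

*Proof.* The first formula follows by expanding $p/(z-p)$ and taking constant terms.

The operator
$$\nabla_q=D_q+\frac{qz}{q-z}\partial_z$$
kills $\lambda$ and $\bar\lambda$. Hence the rational function $\nabla_qA_n$ is regular at $0$ and vanishes at $\infty$. At one of these points this is obvious. At the other, first subtract from $A_n$ the corresponding power of a Lax symbol. The only pole is at $z=q$, so $\nabla_qA_n=qf_n(q)/(q-z)$. This gives (2).

Substituting $y_x=r(q)$ in the Lax equations now gives $X_n=f_n(q)\,r(q)$. ∎

We regard tangent vectors as linear forms on $R$. Thus $r(p)$ is evaluation at $p$, and the $u$-component of a vector $\xi$ is $\xi(1)$.

Fix $q$ and $a\in\mathcal U$. The formal integral curve of $r(q)$ through $a$ is parametrized by $u$. A *simple wave* is a function of $x$ with values in this curve. By Lemma 1 all the flows preserve simple waves, and on them $X_nu=f_n(q)u_x$.

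### 1.3. Symbols

The *length* of a monomial of $\mathcal A$ is its number of factors $\partial_x^sy^i$ with $s\ge1$. Suppose all monomials of $G$ have length at least $m\geq1$. Substitute $\partial_x^sy\mapsto\sum_{j=1}^m\eta_jk_j^s\,r(p_j)$ for $s\ge1$. The coefficient of $\eta_1\cdots\eta_m$ is the *symbol* $\hat G$. This identifies the elements of length exactly $m$ with the symmetric elements of
$$N_m=k_1\cdots k_m\,\mathcal O[k_1,\dots,k_m,p_1^{\pm1},\dots,p_m^{\pm1}].$$

The symbol of a vector field $Z$ of length at least $m$ is the $\mathcal O$-linear map $\hat Z:R\to N_m$ that sends $\widehat{dy^i}$ to $\widehat{Z^i}$. Put $\sigma_f=\sum k_jf(p_j)$ and $K=\sum k_j$. By Lemma 1, $X_n$ multiplies symbols by $\sigma_{f_n}$. Therefore $[X_n,Z]$ has length at least $m$ and symbol $\delta_{f_n}\hat Z$, where
$$(\delta_f\hat Z)(\psi)=\sigma_f\,\hat Z(\psi)-K\,\hat Z(f\psi).\tag{3}$$
With $\kappa_j=k_j/p_j$, set
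$$\begin{aligned}Q&=\sigma_{1/z}\sigma_z-K^2=\sum_{i<j}\kappa_i\kappa_j(p_i-p_j)^2,\\ \tilde Q&=\sigma_{1/z}\sigma_{z^2}-K\sigma_z=\sum_{i<j}\kappa_i\kappa_j(p_i-p_j)^2(p_i+p_j).\end{aligned}$$

**Lemma 2.**

*(a) A vector field of length at least $2$ that commutes with $X_{\pm1}$ is zero.*

*(b) For a cocycle of length at least $m\ge2$ there is a unique $\hat Z:R\to Q^{-1}N_m$ such that $\hat Y_n=\delta_{f_n}\hat Z$ for all $n\in S$.*

*(c) A cocycle of length at least $3$ is a coboundary.*

*Proof.* The operators $\sigma_f,\delta_g$ all commute, $\delta_1=0$, and $(\sigma_f-\delta_f)(\sigma_g-\delta_g)$ depends only on the product $fg$. Hence, in the $\mathcal O$-algebra they generate,
$$Q=\sum_{n=\pm1}a_n\delta_{f_n},\qquad\tilde Q=\sum_{n=\pm1,2}\tilde a_n\delta_{f_n}$$
for suitable $a_n,\tilde a_n$. Since $Q\ne0$ for $m\ge2$, this proves (a) and the uniqueness in (b).

The cocycle condition gives $\delta_{f_l}\hat Y_n=\delta_{f_n}\hat Y_l$. So $\hat Z=Q^{-1}\sum a_n\hat Y_n$ solves (b). It is symmetric and of degree $d$ in the $k_j$. Also $\tilde Q\hat Z=\sum\tilde a_n\hat Y_n$ takes values in $N_m$.

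Let $m\ge3$. As a quadratic form in $\kappa$, $Q$ has rank at least $3$ and its coefficients have no common factor. So it is irreducible, and it visibly does not divide $\tilde Q$. Thus $\tilde Q$ is not a zero divisor modulo $Q$, and this remains true after tensoring with $\mathcal O$. It follows that $\hat Z$ takes values in $N_m$, so it is the symbol of a vector field $Z$. Subtracting $[X_n,Z]$ raises the length of the cocycle. The process ends because length is bounded by degree. ∎

Only the terms of length one and two remain to be studied.

**Lemma 3.** *After subtracting a coboundary, the part of length one of $Y_n$ is $\mathsf m(\gamma_n)\partial_x^{d+1}y$, with $\gamma_n\in R$ and $\gamma_1=0$.*

*Proof.* Write $\hat Y_n=k^{d+1}\mathsf L_n$ with $\mathsf L_n\in\operatorname{End}_{\mathcal O}R$. By (3), a coboundary changes $\mathsf L_n$ by $[f_n,\mathsf L]$, with $\mathsf L$ arbitrary. The equation $[z,\mathsf L]=\mathsf L_1$ is solved recursively from $\mathsf L(1)=0$, so we may assume $\mathsf L_1=0$. The cocycle condition then gives $[z,\mathsf L_n]=0$. ∎

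We assume this normalization from now on.

### 1.4. Plane waves

A *wave* is a pair $(k,p)\in\mathbb C\times\mathbb C^\times$. Take $m\le3$ waves. For $I\subset\{1,\dots,m\}$ with $|I|\ge2$ put
$$k_I=\sum_{i\in I}k_i,\qquad p_I=k_I^{-1}\sum_{i\in I}k_ip_i .$$
We require these numbers to be nonzero, but a single $k_i$ may vanish. Let $\mathfrak m$ be the ideal generated by the $\eta_i$ in $\mathbb C[\tau,\eta_1,\dots,\eta_m]/(\tau^2,\eta_i^2)$. Define derivations by $\partial_x\eta_i=k_i\eta_i$ and $\partial_t\eta_i=k_ip_i\eta_i$.

Given $a\in\mathcal U$ and $\varphi\in\mathfrak m$, we seek $y=a+\sum_Iy_I\prod_{i\in I}\eta_i$ such that
$$\partial_ty=(X_1+\tau Y_1)(y),\qquad u=u(a)+\varphi,\qquad y_{\{i\}}\ \text{is a multiple of }r(p_i).$$
For $|I|\ge2$ the equation prescribes $k_I(p_I-\mathsf m(z))\,y_I$ in terms of the $y_J$ with $J\subsetneq I$. A vector $\xi$ is freely determined by $\xi(1)$ and $\tilde\xi=(p_I-\mathsf m(z))\xi$, through
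$$\xi(\psi)=\psi(p_I)\,\xi(1)-\tilde\xi\big(\psi[z,p_I]\big).\tag{4}$$
So there is a unique solution $y(\varphi)$. Its components are rational functions of the waves, regular under our requirements, with coefficients in $\mathcal O[\tau]$.

Let $\Phi_n(\varphi)$ be the $u$-component of $(X_n+\tau Y_n)(y(\varphi))$. Let $\beta_n(1,\dots,m)$ be the coefficient of $\eta_1\cdots\eta_m$ in $\Phi_n(\eta_1+\dots+\eta_m)$. For one wave,
$$\beta_n(k,p)=kf_n(p)+\tau k^{d+1}\gamma_n(p).$$
We write $12$ for the wave $(k_{12},p_{12})$, and put
$$\Delta_n(1,\dots,m)=\sum_i\beta_n(i)-\beta_n(1\cdots m).$$
A bold letter denotes the pair of components with indices $-1$ and $n$, where $n=2$ unless stated otherwise. The determinant of two pairs is denoted by $\wedge$.

**Lemma 4.** *The following identities hold:*
$$\boldsymbol\Delta(1,2)\wedge\boldsymbol\beta(1,2)=0,\tag{5}$$
$$\boldsymbol\Delta(1,2,3)\wedge\boldsymbol\beta(1,2,3)+\sum_{\rm cyc}\boldsymbol\beta(1,2)\wedge\boldsymbol\beta(12,3)=0,\tag{6}$$
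$$\beta_n(1,\dots,m)\big|_{k_1=0}=D_{p_1}\beta_n(2,\dots,m).\tag{7}$$
*For $\tau=0$ and $p_1=p_2=p$ we have $\beta_n(1,2)=\frac12k_{12}\,p^2f_n''(p)$.*

*Proof.* Take generic waves. Since the flows commute, $(X_n+\tau Y_n)(y)$ solves the linearization of the equation for $y$. By the recursion above, such a solution is determined by its $u$-component. So the flows are tangent to the family $y(\varphi)$, and the $\Phi_n$ are commuting vector fields on $\mathfrak m$.

Evaluate their commutator at $\varphi=\sum\eta_i$. The coefficients of $\eta_1\eta_2$ and of $\eta_1\eta_2\eta_3$ give (5) and (6). Here one uses that $\eta_1\eta_2$ and $\eta_3$ generate the algebra attached to the waves $12$ and $3$. The identities extend to all allowed waves by continuity.

If $k_1=0$, then $\eta_1$ is a constant. By uniqueness, $y(\sum\eta_i)$ is then the solution for the remaining waves based at $a+\eta_1r(p_1)$. This is (7).

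If $\tau=0$ and $p_1=p_2=p$, then $y(\varphi)$ is a simple wave. So $\beta_n(1,2)=k_{12}D_pf_n(p)$, and (2) applies. ∎

### 1.5. Cocycles: the linear terms

**Proposition 5.** *There is a constant $c_0\in\mathbb C$ such that $\gamma_n=c_0z^2f_n''$ for all $n\in S$. If $d\ne2$, then $c_0=0$.*

*Proof.* Take the waves $(k_1,q)$ and $(k,p)$. Put $\delta=q-p$ and $\mathbf F=\mathbf f[q,p,p]$, for any $n\in S$. In this proof primes denote $\partial_p$. By (2) and (7),
$$\begin{aligned}\boldsymbol\Delta(1,2)&=k_1\Big(\delta^2\mathbf F-\tau k^d\big((d+1)\boldsymbol\gamma+\delta\boldsymbol\gamma'\big)\Big)+O(k_1^2),\\ \boldsymbol\beta(1,2)&=kqp\,\mathbf F+\tau k^{d+1}D_q\boldsymbol\gamma+O(k_1).\end{aligned}$$
So (5) gives
$$\mathbf F\wedge\Big(\delta^2D_q\boldsymbol\gamma+qp\big((d+1)\boldsymbol\gamma+\delta\boldsymbol\gamma'\big)\Big)=0.\tag{8}$$
At $q=p$ this reads $\mathbf f''\wedge\boldsymbol\gamma=0$. Since $f_{-1}''$ is a unit of $R$, there is $c\in R$ with $\gamma_n=cf_n''$ for all $n$.

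Now take $n=2$, so that $\mathbf f''\wedge\mathbf f'''=12e^up^{-4}$. In particular $\mathbf F\wedge\mathbf f''$ is not identically zero. Differentiating $\delta^2\mathbf F=\mathbf f(q)-\mathbf f(p)-\delta\mathbf f'(p)$ gives
$$\delta\mathbf F'=2\mathbf F-\mathbf f'',\qquad\delta^2\mathbf F''=6\mathbf F-3\mathbf f''-\delta\mathbf f''' .$$
Substitute $\boldsymbol\gamma=c\mathbf f''$ and $D_q\mathbf f''=qp\mathbf F''+2q\mathbf F'$ in (8). The terms with $\mathbf f'''$ cancel, leaving
$$\delta^2D_qc+q\delta\,(pc'-2c)+(d-2)\,qp\,c=0 .$$
Setting $q=p$ gives $(d-2)c=0$. For $d=2$, divide by $\delta$ and set $q=p$ again. This gives $c=c_0p^2$ with $c_0\in\mathcal O$. The equation then reduces to $D_qc_0=0$ for all $q$, so $c_0$ is constant. ∎

### 1.6. Cocycles: the quadratic terms

**Proposition 6.** *A cocycle of length at least $2$ is a coboundary.*

*Proof.* Take $\hat Z$ from Lemma 2(b) with $m=2$. Each $(p_1-p_2)^2\hat Z(\psi)$ is a polynomial in $k_1,k_2,p_1^{\pm1},p_2^{\pm1}$. We first express $\boldsymbol\beta(1,2)$ through $\hat Z(1)$.

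The coefficient $\xi$ of $\tau$ in $y_{12}$ satisfies $\xi(1)=0$ and $\delta_z\xi=\hat Y_1$. Hence $\xi=\hat Z-\hat Z(1)\,r(p_{12})$. The coefficient of $\tau$ in $\beta_n(1,2)$ is therefore
$$k_{12}\,\xi(f_n)+\hat Y_n(1)=\Delta_n(1,2)\,\hat Z(1).$$
Since the $\gamma_n$ vanish, we have $\Delta_n(1,2)=\frac{k_1k_2}{k_{12}}(p_1-p_2)^2f_n[p_1,p_2,p_{12}]$. Together with (5), this gives
$$\boldsymbol\beta(1,2)=\mathbf f[p_1,p_2,p_{12}]\,(B+\tau V),\qquad V=\frac{k_1k_2}{k_{12}}(p_1-p_2)^2\hat Z(1).$$
The function $B$ is regular, because $f_{-1}[p_1,p_2,p_{12}]$ never vanishes. By Lemma 4 it equals $k_{12}p^2$ when $p_1=p_2=p$.

Let $\mathbf C$ be the coefficient of $\tau$ in $\boldsymbol\beta(1,2,3)$, and put $W_3=\mathbf f[p_1,p_2,p_{12}]\wedge\mathbf f[p_{12},p_3,p_{123}]$. Then (6) gives
$$\boldsymbol\Delta(1,2,3)\wedge\mathbf C+\sum_{\rm cyc}W_3\,\big(V(1,2)B(12,3)+B(1,2)V(12,3)\big)=0.\tag{9}$$

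To expand (9) near the diagonal, fix generic $k_i$ and put $p_i=p+\delta x_i$ with $\sum k_ix_i=0$. Let $\ell_3=x_3-x_1-x_2$, and define $\ell_1,\ell_2$ cyclically. Taylor's formula gives
$$\boldsymbol\Delta(1,2,3)=\frac{\delta^2}2\,\mathbf f''\sum k_ix_i^2+O(\delta^3),\qquad W_3=\frac\delta{12}\,(\mathbf f''\wedge\mathbf f''')\,\ell_3+O(\delta^2).$$
The $\ell_i$ are coordinates on $\mathbb C^3$. In them the plane $\sum k_ix_i=0$ is $\sum_{\rm cyc}k_{12}\ell_3=0$, and on this plane $-4\sum k_ix_i^2=\sum_{\rm cyc}k_{12}\ell_1\ell_2$.

*First part.* We remove the double pole of $\hat Z(1)$. Write $V=k_{12}V_0(k_1,k_2)$ at $p_1=p_2=p$. The terms of order $\delta$ in (9) give
$$\sum_{\rm cyc}k_{12}\ell_3\,\big(V_0(k_1,k_2)+V_0(k_{12},k_3)\big)=0$$
on the plane. Hence
$$V_0(k_1,k_2)+V_0(k_{12},k_3)=V_0(k_2,k_3)+V_0(k_1,k_{23}).$$
Now $V_0$ is homogeneous of degree $d$ and $V_0(k,0)=0$. So $\partial_2V_0(k,0)=b\,k^{d-1}$ for some $b\in R$. Differentiate the last identity at $k_3=0$ and integrate in $k_2$. The result is
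$$V_0=\tfrac bd\,(k_{12}^d-k_1^d-k_2^d).$$

For $\phi\in R$ let $Z_\phi=\mathsf m(\phi)\partial_x^dy$. Its coboundary has length at least $2$ and is produced by the substitution $y\mapsto y+\tau Z_\phi$. On simple waves this substitution is $\varphi\mapsto\varphi+\tau\big(\phi(p)\partial_x^d\varphi+O(\varphi^2)\big)$. The term $O(\varphi^2)$ does not affect $\beta_n(1,2)$, because the linear part of the flow there is $f_n(p)\partial_x$. So this coboundary has
$$V_0=p^2\phi(p)\,(k_{12}^d-k_1^d-k_2^d).\tag{10}$$
Subtracting it for a suitable $\phi$, we may assume $V_0=0$.

*Second part.* We show that there is no simple pole either. Now $V=(p_1-p_2)V_1(k_1,k_2)+O(\delta^2)$. The function $V_1$ is antisymmetric, homogeneous of degree $d+1$, and $V_1(k,0)=0$.

Use $2(x_1-x_2)=\ell_1-\ell_2$ and $2k_{12}(p_{12}-p_3)=\delta\,k_{123}(\ell_1+\ell_2)$. The terms of order $\delta^2$ in (9) then say that, on the plane, $\sum_{\rm cyc}G_3\,\ell_1\ell_2$ is proportional to $\sum_{\rm cyc}k_{12}\,\ell_1\ell_2$, where
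$$G_3=V_1(k_1,k_3)+V_1(k_2,k_3)+V_1(k_{23},k_1)+V_1(k_{13},k_2).$$
Restricting to the lines $\ell_1=0$ and $\ell_2=0$ gives $k_{13}G_1=k_{23}G_2$.

Both $G_1$ and $G_2$ vanish at $k_3=0$. Write $\partial_2V_1(k,0)=b\,k^d$ and differentiate at $k_3=0$:
$$k_1\big(\partial_1V_1+b(k_{12}^d-k_1^d)\big)=k_2\big(-\partial_2V_1+b(k_{12}^d-k_2^d)\big).$$
By Euler's identity,
$$(d+1)V_1=b\,\big(k_2(k_{12}^d-k_2^d)-k_1(k_{12}^d-k_1^d)\big).$$
Differentiating at $k_2=0$ gives $(d+1)b=(1-d)b$. So $b=0$ and $V_1=0$.

Thus $\hat Z(1)$ has no pole. Apply (4) to $\xi=\hat Z$, for which $\tilde\xi=\hat Y_1/k_{12}$. It shows that no $\hat Z(\psi)$ has a pole at $p_1=p_2$, and that
$$\hat Z(\psi)\big|_{k_1=0}=k_2^d\,U(p_1,p_2)\,\psi(p_2)\tag{11}$$
for some Laurent polynomial $U$ over $\mathcal O$.

*Third part.* Let $d\ge2$. Put $p_1=q$ and $p_2=p_3=p$ in (9), and expand in $k_1$.

The first term is $O(k_1^2)$. Indeed $\boldsymbol\Delta(1,2,3)=O(k_1)$, and $\mathbf C=O(k_1)$ by (7), since $V$ vanishes on the diagonal at every base point. Also $V(2,3)=0$, while $V(12,3)$ and $V(13,2)$ are $O(k_1^2)$. At $k_1=0$ we have
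$$W_3=W_2=-W_1=\tfrac12\,\mathbf f[q,p,p]\wedge\mathbf f''\not\equiv0,$$
and the three surviving factors $B$ all equal $k_{23}p^2$. The coefficient of $k_1$ therefore gives
$$U(q,p)\,(k_2^d+k_3^d-k_{23}^d)=0 .$$
So $U=0$, and $\hat Z$ takes values in $N_2$. Subtract the corresponding coboundary and apply Lemma 2(c).

*Fourth part.* Let $d=1$. Then (11) and symmetry determine $\hat Z$. Write $U=\sum_l\hat\theta^l(p_1)f_l(p_2)$ with finitely many $\theta^l\in\Omega$. Comparing symbols gives
$$Y_n=\sum_l\big(\theta^l(X_n)-\theta^l(y_x)\,\mathsf m(f_n)\big)X_l .$$
If $\theta^l=dg^l$, this is $[X_n,\sum g^lX_l]$. So it suffices to show that each $\theta^l$ is closed.

To check this at a point $a$, subtract constant forms so that all the $\theta^l$ vanish at $a$. Only the terms in which $\theta^l$ is differentiated survive there. The equation $[X_1,Y_{-1}]=[X_{-1},Y_1]$ becomes
$$\sum_l\big(d\theta^l(X_1,X_{-1})+d\theta^l(y_x,X_1)\,\mathsf m(f_{-1})+d\theta^l(X_{-1},y_x)\,\mathsf m(f_1)\big)X_l=0 .$$
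Polarize this cubic form in $y_x$ on $r(p_1),r(p_2),r(p_3)$, and take the component along $r(p_3)$. We get
$$\det\big(1,p_i,f_{-1}(p_i)\big)_{i=1}^3\ \sum_ld\theta^l\big(r(p_1),r(p_2)\big)f_l(p_3)=0 .$$
Hence $d\theta^l=0$. ∎

Propositions 5 and 6 give the first assertion below.

**Proposition 7.** *For $d\ne2$ every $d$-cocycle of the flows is a coboundary. For $d=2$ the space of cocycles modulo coboundaries has dimension at most one. A vector field of degree $d\ge2$ that commutes with $X_{-1},X_1,X_2$ is zero.*

*Proof.* Let $Z$ be such a vector field. By (3) its part of length one is some $Z_\phi$. The cocycle $[X_n,Z_\phi]$ equals $[X_n,Z_\phi-Z]$, so the map of Lemma 2(b) takes values in $N_2$, and $V_0=0$. By (10), $\phi=0$. Now apply Lemma 2(a). ∎

## 2. Deformations of the Poisson pencil of $M_0$

### 2.1. The pencil

We need three consequences of (1), all obtained by substitution.

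First, in $w$-coordinates the vector field $P_1dF$ is
$$\dot w=\Big\{w,\sum_n\frac{\delta F}{\delta w_n}z^{-n}\Big\},\qquad\dot u=\partial_x\frac{\delta F}{\delta v},\qquad\dot v=\partial_x\frac{\delta F}{\delta u}.\tag{12}$$
Indeed, if $dF=(\omega,\bar\omega)$, then the sum in (12) is $\omega_++\bar\omega_-$, while $\delta F/\delta v=(\bar\omega-\omega)_0$ and $\delta F/\delta u=e^u(\bar\omega-\omega)_1$.

Second, the functionals $I_n=\int h_n\,dx$ satisfy
$$P_2\,dI_{\pm n}=nX_{\pm n}=\mp P_1\,dI_{\pm(n+1)},\qquad n\ge0.\tag{13}$$

Third, the 1-form $\varphi(x)\,du$ is represented by $(0,\varphi/\bar\lambda)$, and
$$P_1(\varphi\,du)=\varphi_x\,e,\qquad P_2(\varphi\,du)=\varphi_x\,E.\tag{14}$$
Here $e=(-1,1)$ and $E=(\lambda-z\lambda',\bar\lambda-z\bar\lambda')$ are the unit and Euler vector fields of $M_0$.

The part of length one of a homogeneous vector field defines an endomorphism of $\Omega$, which we call its *linear part*. An endomorphism has *finite rank* if its image lies in the span of finitely many $dy^i$. Such endomorphisms form a two-sided ideal. If $F$ has positive degree, the linear part of $P_1dF$ has finite rank.

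### 2.2. Poisson vector fields of the first bracket

The flat coordinates of $M_0$ other than $u,v$ are not all in $\mathcal O$, so the usual proof of the next statement is not available.

**Proposition 8.** *The bracket $P_1$ has no nonzero Casimir of positive degree. Every vector field $Y$ of degree $d+1\ge2$ that preserves $P_1$ is Hamiltonian.*

*Proof.* Let $\alpha_j=\delta F/\delta w_j$. The $w_N$-component of $P_1dF$ is
$$\sum_j\big((N+j)\,w_{N+j}\,\partial_x\alpha_j+j\,\alpha_j\,\partial_xw_{N+j}\big).$$
For large $N$ the variables $w_{N+j}$ do not occur in $F$. So all variational derivatives of a Casimir are constant, which proves the first claim.

*First part.* We eliminate $u$ and $v$. The functionals $\int Y^u$ and $\int Y^v$ are Casimirs, so $Y^u=\partial_xb_v$ and $Y^v=\partial_xb_u$. The $(u,v)$-block of $\mathcal L_YP_1=0$ says that the linearization of $(b_u,b_v)$ in $(u,v)$ is self-adjoint. The homotopy formula, with $w$ as a parameter, gives a functional with these variational derivatives.

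After subtracting its Hamiltonian field, $Y^u=Y^v=0$. The mixed block of $\mathcal L_YP_1=0$ then says that $Y$ does not depend on $u,v$ or their derivatives.

In the rest of this proof only the variables $w_j$ occur. We define symbols by the identification $dw_j\mapsto z^j$, in place of that of Lemma 1. For $n\ne0$ the functional $\frac1n\int w_n$ generates the flow $S_nw_j=\partial_xw_{j+n}$. Formula (3) with $f=z^n$, and hence Lemma 2(a), apply to these flows. Put $F_n=\frac1n\int Y^{w_n}$. The functionals $\int w_n$ are in involution and $Y$ preserves $P_1$, so
$$S_lF_n=S_nF_l,\qquad[Y,S_n]=P_1dF_n .\tag{15}$$
Adding $P_1dH$ to $Y$ changes $F_n$ by $-S_nH$.

*Second part.* We arrange that all the $F_n$ vanish. A functional of degree at least $2$ has a density of length at least $2$. If it has one of length at least $m\ge2$, the symbol is well defined in $N_m/KN_m$. It vanishes exactly when there is a density of length at least $m+1$.

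Suppose $F_{\pm1}$ have length at least $m$. By (15), $\sigma_{1/z}\hat F_1=\sigma_z\hat F_{-1}$ on $K=0$. If $m\ge3$, then $\sigma_z=\sum_{i<m}k_i(p_i-p_m)$ is irreducible and does not divide $\sigma_{1/z}$. So $\hat F_{\pm1}=\sigma_{z^{\pm1}}\hat H$ for some functional $H$, and we can raise the length.

Let $m=2$ and $k=k_1=-k_2$. Write $\hat F_1=k^{d+1}G(p_1,p_2)$, so that $\hat F_{-1}=-\hat F_1/(p_1p_2)$. We claim that $G(z,z)=0$. For even $d$ this holds because $G$ is antisymmetric.

For odd $d$, let $\mathsf L$ be the linear part of $Y$, and define an $\mathcal O$-linear map $g:R\to\mathcal O$ by $g(z^n)=nw_n$. The coefficient of $\partial_x^{d+2}$ in $\mathcal L_YP_1=0$ and the linear part of (15) give, respectively,
$$g(\psi_1\,\mathsf L\psi_2)+g(\psi_2\,\mathsf L\psi_1)=0,\qquad\mathsf L(z\psi)-z\,\mathsf L\psi=\pm\,g\big(G(z,\cdot)\,\psi(\cdot)\big).$$
Compute $\mathsf L(z^N)$ from the second equation, and use the first with $\psi_1=1$, $\psi_2=z^N$:
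$$2g\big(z^N\mathsf L(1)\big)\pm(g\otimes g)\Big(G(p_1,p_2)\,\frac{p_1^N-p_2^N}{p_1-p_2}\Big)=0 .$$
Let $G_j$ be the coefficient of $z^j$ in $G(z,z)$. Take $l$ large, so that $G$ and $\mathsf L(1)$ do not depend on $w_l$, and take $N=2l+1-j$. Applying $\partial^2/\partial w_l^2$ gives $2l^2G_j=0$. The claim follows.

If $d\ge2$, then $k^dG/(p_1-p_2)$ is the symbol of a functional $H$, and again we can raise the length.

If $d=1$, then $G/(p_1-p_2)$ defines a 2-form $\vartheta$ with $F_{\pm1}=\int\vartheta(S_{\pm1},w_x)$. By (15), $\int d\vartheta(S_{-1},S_1,w_x)=0$. The symbol of this functional is $k_1k_2k_3\,\widehat{d\vartheta}\,\det(p_i^{-1},p_i,1)$, so $d\vartheta=0$. Writing $\vartheta=d\theta$ we get $F_{\pm1}=S_{\pm1}\int\theta(w_x)$.

Thus we may assume $F_{\pm1}=0$. Then $S_1F_n=0$, and taking symbols gives $F_n=0$.

*Third part.* Now $Y$ commutes with the $S_n$, so its linear part is multiplication by some $\phi\in R$. The Hamiltonian field $T_n$ of $\int xw_n$ is
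$$T_nw_j=(j+n)w_{j+n}+nx\,\partial_xw_{j+n}.$$
At $x=0$ it preserves length. A direct computation shows that the linear part of $[T_n,Y]$ at $x=0$ is multiplication by
$$\sum_j(j+n)\,w_{j+n}\frac{\partial\phi}{\partial w_j}+z^n\big(z\phi'+n(d+1)\phi\big).\tag{16}$$
On the other hand $Y^{w_n}=\partial_xb_n$ with $\deg b_n=d$, so $[T_n,Y]=P_1d\int b_n$. Its linear part has finite rank, and hence (16) vanishes.

For large $n$ the variables $w_{j+n}$ in (16) do not occur in $\phi$. So $z\phi'+n(d+1)\phi=0$ for all large $n$, which forces $\phi=0$. By Lemma 2(a), $Y=0$. ∎

### 2.3. Invariant bivectors

We return to the identification $\Omega\cong R$ of Lemma 1.

**Proposition 9.** *Let $\Pi\ne0$ be a bivector of degree $d+1\ge2$ that is preserved by all the $X_l$. Then $d$ is even and $\Pi(x\,du)=0$. The coefficient of $\partial_x^{d+1}$ in $\Pi$ is the nonzero tensor $(\theta_1,\theta_2)\mapsto(\nu\,\hat\theta_1\hat\theta_2)_0$, where*
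$$\nu=\phi(\lambda)\,(z\lambda')^{d-1}+\bar\phi(\bar\lambda)\,(z\bar\lambda')^{d-1}\tag{17}$$
*for unique series $\phi\in\mathbb C((\lambda^{-1}))$ and $\bar\phi\in\mathbb C((\bar\lambda^{-1}))$.*

*Proof. First part.* We derive a transport equation. The vector fields $\Pi\,dI_n$ commute with the flows, so they vanish by Proposition 7. By skew-symmetry, each entry of $\Pi$ in the coframe $dh_n$ therefore has the form $\partial_x\circ(\cdots)\circ\partial_x$.

For a 1-form $\alpha=\sum\varphi_n\,dh_n$ put $\mu_\alpha=\sum(\partial_x\varphi_n)f_n$. Then
$$\Pi(\alpha,\tilde\alpha)=-\int(\mu_\alpha\,\mathcal R\mu_{\tilde\alpha})_0\,dx,\qquad\mathcal R=\sum_{j=0}^{d-1}\mathcal R_j\,\partial_x^j .$$
Here $\mathcal R_j:R\to\mathcal A[[z,z^{-1}]]$ is $\mathcal O$-linear, with values of degree $d-1-j$.

We claim that
$$\mu_{\mathcal L_{X_l}\alpha}=X_l\mu_\alpha-\{A_l,\mu_\alpha\}.$$
It suffices to take the $\varphi_n$ to be functions of $x$. By the Lax equations $X_lh_n$ is the $x$-derivative of a function. By Lemma 1 the differential of that function corresponds to $f_lf_n$. So $\mathcal L_{X_l}\alpha=\sum\psi_n\,dh_n$ with $\sum\psi_nf_n=-f_l\mu$, where $\mu=\mu_\alpha$. The expression $\mu_{\mathcal L_{X_l}\alpha}-X_l\mu+f_l\mu_x$ is linear in $y_x$. For $y_x=r(q)$, formula (2) and the Leibniz rule for divided differences show that it equals
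$$qz\big((f_l\mu)[q,z,z]-f_l[q,z,z]\,\mu(z)-f_l(q)\,\mu[q,z,z]\big)=q\,f_l[q,z]\,z\mu' .$$
This is $(\partial_xA_l)\,z\mu'$, as claimed.

The invariance of $\Pi$ now reads
$$X_l(\mathcal R)=\big[f_l\,\partial_x-(\partial_xA_l)\,z\partial_z,\ \mathcal R\big].\tag{18}$$
Let $n\geq0$ be the order of $\mathcal R$ in $\partial_x$. The coefficient of $\partial_x^{n+1}$ in (18) shows that $\mathcal R_n$ is multiplication by a series $\nu\ne0$. The coefficient of $\partial_x^n$ for $l=1$ shows that $[z,\mathcal R_{n-1}]$ is multiplication by a series $\tilde\nu$. Then $[f_l,\mathcal R_{n-1}]=f_l'\tilde\nu$, and for all $l$ we obtain
$$X_l\nu-f_l\,\nu_x+(\partial_xA_l)\,z\nu'+n\,(\partial_xf_l)\,\nu=f_l'\,\tilde\nu.\tag{19}$$
Eliminating $\tilde\nu$ between $l=1$ and $l=-1$ gives
$$(X_1+z^2e^{-u}X_{-1}-2z\,\partial_x)\nu+(\partial_xu_0-zu_x)\,z\nu'+nz\,u_x\,\nu=0.\tag{20}$$

*Second part.* We show that $\nu$ has degree zero. Otherwise let $m\ge1$ be the least length that occurs in $\nu$. Take symbols in (19) and eliminate $\tilde\nu$. We find that $\hat\nu$ is killed by $\sum k_i(p_i-z)^2f[p_i,z,z]$ for every $f\in R$. In particular it is killed by
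$$\sum k_i(p_i-z)^2\qquad\text{and}\qquad\sum k_i(p_i-z)^3 .$$
For $m\ge2$ these polynomials in $z$ have nonzero resultant. To see this, take $k_1=k_2=1$, $p_1=-p_2=1$, and the other $k_i$ zero. Hence $m=1$, and $\nu$ has nonzero restriction to some simple wave, with parameter $q$ say.

On this wave use the variable $\rho=e^u$, and write $\rho_s=\partial_x^s\rho$. There $X_1=q\partial_x$ and $qX_{-1}\rho=\rho\rho_1$. Put $\mathcal B=qX_{-1}-\rho\,\partial_x$, a derivation that raises length by one. Equation (20) becomes
$$(q-z)^2\rho\,\nu_x+z^2\,\mathcal B\nu+q\rho_1\big((q-z)z\nu'+nz\nu\big)=0 .$$
By induction on length, $\nu$ is killed by a power of $z-q$. Choose $j$ with $(z-q)^{j+1}\nu=0$ and $(z-q)^j\nu\neq0$. Then $(z-q)^j\nu=H\sum_{i\in\mathbb Z}(z/q)^i$ for a differential polynomial $H\ne0$. Multiplying the equation by $(z-q)^j$ gives
$$\mathcal BH+(n+j+1)\,\rho_1H=0 .$$
Now $\mathcal B\rho=0$ and $\mathcal B\rho_1=\rho_1^2$. For $s\ge2$, $\mathcal B\rho_s$ equals $(s+1)\rho_1\rho_s$ plus terms free of $\rho_1$. So, to leading order in $\rho_1$, the left side multiplies each monomial of $H$ by $\rho_1$ times a positive integer. This is a contradiction.

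Hence $n=d-1$ and $\nu\in\mathcal O[[z,z^{-1}]]$. Skew-symmetry forces $n$ to be odd, so $d$ is even.

The vector field $\Pi(x\,du)$ has degree $d\ge2$ and does not contain $x$ explicitly. It commutes with the flows, because $X_l\int xu=-I_l$ and $\Pi\,dI_l=0$. By Proposition 7 it vanishes.

*Third part.* The symbol of (20) is now $\mathcal D\nu=0$, where
$$\mathcal D=q^{-1}(q-z)^2\,\nabla_q+nz .$$
If $\psi$ is a Laurent polynomial, so is $\mathcal D\psi$, and its value at $q=z$ is $nz\psi$.

Split $\nu=\nu^\infty+\nu^0$ with $\nu^\infty\in\mathcal O((z^{-1}))$ and $\nu^0\in\mathcal O((z))$. Then $\Theta=\mathcal D\nu^\infty=-\mathcal D\nu^0$ is a Laurent polynomial in $q$ and $z$. Since $n\geq1$, there is exactly one splitting for which $\Theta$ vanishes at $q=z$. We choose it.

Identify $\mathcal O((z^{-1}))$ with $\mathcal O((\lambda^{-1}))$, and let $\mathrm d$ be the differential at fixed $\lambda$. Its symbol is $\nabla_q$. With $\ell=z\lambda'$ we have
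$$\nabla_qz=\frac{qz}{q-z},\qquad\nabla_q\ell=-\frac{qz}{(q-z)^2}\,\ell .\tag{21}$$
Write $\nu^\infty=\phi\,\ell^n$. Then $\Theta=q^{-1}(q-z)^2\ell^n\,\nabla_q\phi$. Since $q-z$ divides $\Theta$, the form $\theta=\ell^n\mathrm d\phi$ is a combination of $\mathrm dz$ and finitely many $dy^i$, with coefficients in $R$.

Work over the fraction field of $\mathcal O((z^{-1}))$. We have $\theta\in W$ and $\mathrm d\theta\in\Lambda^2W$, where $W$ is spanned by $\mathrm dz$ and finitely many $dy^i$. Comparing the coefficients of large powers of $q$ in (21) shows that $\mathrm d\ell\notin W$. But $\mathrm d\theta=n\,\ell^{-1}\mathrm d\ell\wedge\theta$. Therefore $\theta=0$.

So $\phi$ is a series in $\lambda^{-1}$ with constant coefficients, and $\Theta=0$. The equation $\mathcal D\nu^0=0$ gives the second term of (17) in the same way. Both terms of (17) are killed by $\mathcal D$, so uniqueness follows from that of the splitting. ∎

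**Remark 10.** Such bivectors exist for every even $d\geq2$. The operator $\mathcal R=\phi(\lambda)\{\lambda,\cdot\}^{d-1}$ is skew-adjoint and solves (18). So the flows alone do not determine the brackets, and the next step has to use the Jacobi identity.

### 2.4. Bi-Hamiltonian cohomology

A *$d$-cocycle of the pencil* is a pair of bivectors $(\Pi_1,\Pi_2)$ of degree $d+1$ such that $\tilde P_a=P_a+\tau\Pi_a$ are compatible Poisson brackets. It is a *coboundary* if $\Pi_a=\mathcal L_ZP_a$ for $a=1,2$ and some $Z$ of degree $d$.

**Proposition 11.** *For each $d\ge1$, the space of $d$-cocycles of the pencil modulo coboundaries embeds in the corresponding space for the flows, with $S=\mathbb Z\setminus\{0\}$.*

*Proof.* We deform the recursion (13). The field $\Pi_1dI_{\pm1}$ preserves $P_1$. By Proposition 8, $I_{\pm1}$ has a correction $\tilde I_{\pm1}$ that is a Casimir of $\tilde P_1$.

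Suppose $\tilde I_{\pm n}$ has been found, with $\tilde P_1d\tilde I_{\pm n}$ Hamiltonian for $\tilde P_2$. By compatibility, $\tilde X_{\pm n}=\frac1n\tilde P_2\,d\tilde I_{\pm n}$ preserves $\tilde P_1$. So $n\tilde X_{\pm n}\pm\tilde P_1dI_{\pm(n+1)}$ is $\tau$ times a vector field of degree $d+1$ that preserves $P_1$. Proposition 8 provides $\tilde I_{\pm(n+1)}$ with $n\tilde X_{\pm n}=\mp\tilde P_1d\tilde I_{\pm(n+1)}$.

Both chains start at Casimirs. By Magri's lemma [M78] all the $\tilde I_n$ are in involution, so the fields $\tilde X_n=X_n+\tau Y_n$ commute. The corrections, of degree $d$, are unique by Proposition 8. Hence $(\Pi_1,\Pi_2)\mapsto(Y_n)$ is linear and sends $(\mathcal L_ZP_1,\mathcal L_ZP_2)$ to $([Z,X_n])$. It remains to show that $Y_n=0$ for all $n$ implies $\Pi_1=\Pi_2=0$.

In that case the $X_n$ preserve $\Pi_1$ and $\Pi_2$, so Proposition 9 applies and we may assume $d$ is even. Let $\nu_a,\phi_a,\bar\phi_a$ be the data attached to $\Pi_a$, taken to be zero if $\Pi_a=0$.

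For $s\in\mathbb C$, consider the Hamiltonian field of $\int xu$ for the bracket $\tilde P_2+s\tilde P_1$. By (14) and Proposition 9 it is $E+se$. Hence $E+se$ preserves $\Pi_2+s\Pi_1$, and therefore its leading tensor. The flow of $e$ preserves $r(p)$. The flow of $E$ is $\lambda(z)\mapsto t\lambda(z/t)$, and likewise for $\bar\lambda$, and it sends $r(p)$ to $r(tp)$. Consequently
$$(E+se+z\partial_z)(\nu_2+s\nu_1)=0 .$$
This derivation sends $\lambda$ to $\lambda-s$ and $z\lambda'$ to itself. By the uniqueness in (17),
$$\big((\lambda-s)\,\partial_\lambda+d-1\big)(\phi_2+s\phi_1)=0\qquad\text{for all }s .$$
The coefficients of $s^2$ and $s^0$ show that $\phi_1$ is constant and $\phi_2=b\,\lambda^{1-d}$. The coefficient of $s$ then gives $(d-1)(b\,\lambda^{-d}+\phi_1)=0$. So $\phi_1=\phi_2=0$.

The same argument with $\bar\lambda+s$ gives $\bar\phi_1=\bar\phi_2=0$. By Proposition 9, $\Pi_1=\Pi_2=0$. ∎

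### 2.5. The 2D Toda lattice

Let $\Lambda=e^{\epsilon\partial_x}$, and replace $\lambda,\bar\lambda$ by difference operators $L,\bar L$. The flows of [UT84] are the Lax equations with $\{\,,\}$ replaced by $\epsilon^{-1}[\,,]$. They form a commuting deformation of the $X_n$.

We also use the following result of [C05], with the signs of [CDM11] and [CM15, §1.2].

*There is a deformation $(P_1^\epsilon,P_2^\epsilon)$ of the pencil (1), in which $P_1^\epsilon$ is given by the first line of (1) with the same replacement.*

With these signs, the two brackets are the linear and the Dirac-reduced quadratic $R$-matrix brackets of the pair $(-L,\bar L)$, the trace on pairs being the difference of the two traces.

Write all difference operators as $\sum\Lambda^{n/2}a_n\Lambda^{n/2}$, which amounts to a Miura transformation. Then $\epsilon^{-1}[\,,]$ becomes the Moyal bracket. So $P_1^\epsilon$ and the flows are even in $\epsilon$.

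**Lemma 12.** *The coefficient of $\epsilon^2$ in $P_1^\epsilon$ is not of the form $\mathcal L_ZP_1$. The coefficient of $\epsilon^2$ in the lattice flows is not a coboundary.*

*Proof.* Let $\mathsf T$ be the automorphism of $\Omega$ that sends $dw_j$ to $dw_{j+1}$ and fixes $du,dv$. We compute linear parts modulo finite rank.

For $P_1^\epsilon$, the functional $\pm\int w_{\pm1}$ generates
$$\dot w_j=\frac2\epsilon\sinh\Big(\frac\epsilon2\partial_x\Big)w_{j\pm1}=\Big(\partial_x+\frac{\epsilon^2}{24}\partial_x^3+\cdots\Big)w_{j\pm1}.$$
We have $(\mathcal L_ZP_1)\,dF=[Z,P_1dF]-P_1\,d(ZF)$, and the linear part of the last term has finite rank. So if the first assertion failed, a constant multiple $\mathsf L$ of the linear part of $Z$ would satisfy
$$[\mathsf T,\mathsf L]\equiv\mathsf T,\qquad[\mathsf T^{-1},\mathsf L]\equiv\mathsf T^{-1}.$$
This gives $0=[\mathsf T\mathsf T^{-1},\mathsf L]\equiv2$, which is false.

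The lattice flows that deform $X_1$ and $X_{-1}$ are $\dot w_j=\frac2\epsilon\sinh(\frac\epsilon2\partial_x)w_{j-1}$ and $\dot w_j=e^u\,\frac2\epsilon\sinh(\frac\epsilon2\partial_x)w_{j+1}$, up to terms containing derivatives of $u,v,w_0$. A coboundary would lead to the same two congruences. ∎

Propositions 7 and 11 and Lemma 12 give the two theorems.

*Proof of Theorem A.* If two deformations agree modulo $\epsilon^d$, the difference of their coefficients of $\epsilon^d$ is a $d$-cocycle. If it is a coboundary, a transformation $\exp(\epsilon^dZ)$ makes them agree modulo $\epsilon^{d+1}$. By Propositions 7 and 11 this is always possible for $d\ne2$. For $d=2$ the cohomology has dimension at most one.

First remove the terms of order $\epsilon$, both from the given deformation and from $(P_1^\epsilon,P_2^\epsilon)$. In the second case the vector field used preserves $P_1$, so the coefficient of $\epsilon^2$ in $P_1^\epsilon$ does not change. By Lemma 12, the coefficient of $\epsilon^2$ in the lattice pencil then spans the cohomology for $d=2$.

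Replacing $\epsilon$ by $\hbar\epsilon$ multiplies this class by $\hbar^2$. Choose $\hbar$ so that it matches the class of the given deformation. Either square root will do. Induction on $d$ now gives the equivalence, since the product of the transformations converges $\epsilon$-adically.

Finally, suppose $\exp(\epsilon Z_1+\epsilon^2Z_2+\cdots)$ takes $P_1^{\hbar_1\epsilon}$ to $P_1^{\hbar_2\epsilon}$. Then $\mathcal L_{Z_1}P_1=0$, and $\mathcal L_{Z_2}P_1$ is $\hbar_2^2-\hbar_1^2$ times the coefficient of $\epsilon^2$ in $P_1^\epsilon$. By Lemma 12, $\hbar_1^2=\hbar_2^2$. ∎

*Proof of Theorem B.* The same induction, with Proposition 7 and Lemma 12, gives the equivalence. Transporting the remaining lattice flows gives an extension to all $n$. Two extensions would first differ by a vector field of degree at least $2$ that commutes with $X_{-1},X_1,X_2$. Such a field is zero by Proposition 7. ∎

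## Concluding remarks

Within the class considered here, the Frobenius manifold $M_0$ determines its dispersive Poisson pencil up to the value of the lattice spacing. In particular, the pencil underlying a dispersive version of the principal hierarchy of [CM15] has to be that of the 2D Toda lattice, if it belongs to this class and is not trivial.

The finiteness condition on the coefficients holds for the lattice and for its Poisson brackets, and our proofs use it throughout. It does not hold for most flat coordinates of $M_0$ or for most extended Hamiltonians of [CM15]. We make no claim about deformations, or Miura transformations, whose individual coefficients depend on infinitely many variables. It would be interesting to know whether functional moduli reappear in such a class.

We expect the method to apply to the Frobenius manifolds of [WZ14], whose pencils belong to the same hierarchy. For them Section 1 and Proposition 9 are already available, and only the steps that use the specific form of the brackets need to be redone.
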